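\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Solitons in nonlinear Schr\"odinger lattices with a point defect: stability and bifurcations at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solitons of the one-dimensional focusing cubic discrete nonlinear Schr\"odinger equation with a linear point defect. We prove that: a) at every coupling, the mode centered at the defect has its first bifurcation, a pitchfork, at a strictly repulsive defect strength; b) for an attractive or vanishing defect, this mode is orbitally stable at every coupling and frequency, and is the unique ground state of its power; c) the inter-site mode of the homogeneous lattice is unstable at every coupling, and lies on a finite cascade of turning points issuing from the pitchfork; and d) a repulsive defect destabilizes the central mode exactly at the pitchfork near the continuum limit, but strictly before it in strongly discrete lattices. No numerical computation is used.
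\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation describes light in waveguide arrays and condensates in deep optical lattices \cite{book}. Its basic localized states are centered either on a site or between two sites. The former are regarded as stable and the latter as unstable, and the usual picture of soliton pinning rests on this distinction.

A defect competes with the pinning by the lattice. Palmero, Carretero-Gonz\'alez, Cuevas, Kevrekidis and Kr\'olikowski \cite{Pal} computed the resulting bifurcation diagram for a linear impurity. They observed that a repulsive impurity destabilizes the mode centered on it through a pitchfork, and that nearby modes annihilate in a sequence of saddle-node bifurcations. A similar sequence occurs for nonlinear impurities \cite{KKK}. They also estimated the first bifurcation points with a cubic approximation of the invariant manifolds due to James, S\'anchez-Rey and Cuevas \cite{JSC}. That approximation is unavailable for frequencies $\omega<5C/2$, where $C$ is the coupling.

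Much less has been proved, even without the defect. Ground states are known to exist \cite{W99}, and so are on-site and inter-site modes \cite{Herr}. Hennig \cite{Hennig} studied existence and excitation thresholds with a defect. Stability is understood near the anti-continuum limit \cite{PKF}. Near the continuum limit both modes have been constructed \cite{BP,JW}, and their exponentially small eigenvalues have been obtained by formal asymptotics \cite{LKC} and multiprecision numerics \cite{KAS}. Jenkinson and Weinstein \cite{JW} pointed out that the variational construction does not decide whether the ground state is on-site. For general coupling, the closest work is that of Stefanov, Ross and Kevrekidis \cite{SRK}. Their stability criteria assume nondegeneracy, and the slope of the power and the centering of the ground state are determined there numerically. The slope is a quantitative matter: for the nonlinearity $|\psi|^{2\sigma}\psi$ it is found to change sign once $\sigma$ exceeds about $1.34$ (see Ref.~\cite{SRK}).

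Our purpose is to establish the bifurcation and stability picture for all $\omega>2C$, with no nondegeneracy hypothesis. To our knowledge, the stability and uniqueness statements are new even for the homogeneous lattice. We also find that the destabilization mechanism of Ref.~\cite{Pal} is replaced by a different one when $\omega/C$ is large.

Section II gives the model and states the results. Section III parametrizes the solitons and locates the pitchfork. Section IV treats the stability of the central mode, and Section V the modes near the impurity. Section VI contains our conclusions. Three appendices supply the main estimates.

\section{The model}

We consider
\begin{equation}
i\dot\psi_n+|\psi_n|^2\psi_n+C(\psi_{n+1}+\psi_{n-1})+\alpha\delta_{n,0}\psi_n=0,\qquad n\in\mathbb Z .
\end{equation}
The impurity is attractive for $\alpha>0$ and repulsive for $\alpha<0$. By scaling we set $C=1$; the general case follows on reading $\omega/C$ and $\alpha/C$ for $\omega$ and $\alpha$. With $(Tv)_n=v_{n+1}+v_{n-1}$, the conserved power and energy are
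\[
P=\sum_n|\psi_n|^2,\qquad H=-\langle T\psi,\psi\rangle-\alpha|\psi_0|^2-\tfrac12\sum_n|\psi_n|^4 .
\]
A \emph{soliton} is a solution $e^{i\omega t}\phi_n$ with $\phi\in\ell^2$ and all $\phi_n>0$, so that
\begin{equation}\label{stat}
\phi_{n+1}+\phi_{n-1}=(\omega-\phi_n^2-\alpha\delta_{n,0})\phi_n .
\end{equation}
Necessarily $\omega>2$, since otherwise the tail would be concave and could not decay. We write $\omega=\lambda+1/\lambda$ with $\lambda>1$, and $\alpha_0=\sqrt{\omega^2-4}$.

The linearization involves $L_-=\omega-T-\alpha\delta_{n,0}-\phi_n^2$ and $L_+=L_--2\phi_n^2$. Both have essential spectrum $[\omega-2,\omega+2]$. Moreover, $L_-\ge0$ has kernel spanned by $\phi$, and $\langle L_+\phi,\phi\rangle<0$. We use the following classical criteria \cite{VK,W86,GSS,Gr}.
\begin{itemize}
\item[(S)] If $\langle L_+v,v\rangle>0$ for all real $v\ne0$ orthogonal to $\phi$, the soliton is orbitally stable in $\ell^2$. In that case $L_+$ is invertible and $dP/d\omega=-2\langle L_+^{-1}\phi,\phi\rangle>0$.
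\item[(U)] If $\langle L_+v,v\rangle<0$ for some real $v$ orthogonal to $\phi$, the linearization has a positive real eigenvalue. We then call the soliton unstable.
\end{itemize}

The results proved below are as follows.
\begin{itemize}
\item[(a)] \emph{Central branch.} For every $\omega>2$ there is a number $\alpha_c$, given by Eq.~(\ref{ac}), with
\begin{equation}\label{bounds}
-\tfrac12(\omega^2-4)^{3/2}<\alpha_c<0 ,
\end{equation}
and an analytic branch of even solitons, decreasing in $|n|$, parametrized by $\alpha\in[\alpha_c,\alpha_0)$. This \emph{central} branch has a pitchfork at $\alpha_c$ and no other bifurcation. Every even soliton outside it is unstable.

\item[(b)] \emph{Attractive or absent impurity.} For every $\alpha\ge0$ and $\omega>\sqrt{4+\alpha^2}$, the central soliton is orbitally stable, $L_+$ is invertible and $dP/d\omega>0$. These solitons are exactly the minimizers of $H$ at fixed $P$. The minimizer is unique for each $P>0$, up to a phase and, if $\alpha=0$, a translation.

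\item[(c)] \emph{Neighboring modes.} For every $\omega>2$, the homogeneous lattice has exactly one single-humped soliton symmetric about $n=1/2$, and it is unstable. The asymmetric branch born at $\alpha_c$ crosses $\alpha=0$ transversally at the inter-site and on-site solitons centered at $1/2,1,3/2,\dots$, in this order. On the arc specified in Section V this list is finite and has at least two members. Between consecutive members there is a turning point, alternately at $\alpha>0$ and $\alpha<0$.

\item[(d)] \emph{Repulsive impurity.} If $\omega$ is close enough to $2$, the central soliton is orbitally stable for all $\alpha\in(\alpha_c,\alpha_0)$. As $\omega\to\infty$, on the other hand,
\[
\alpha_c=-\tfrac4{27}\omega^3+O(\omega),
\]
and there is a constant $M$ such that the central soliton is orbitally stable for $\alpha>-\frac{36}{343}\omega^3+M\omega$ and unstable for $\alpha_c\le\alpha<-\frac{36}{343}\omega^3-M\omega$.
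\end{itemize}

\section{Stationary solutions}

As in Refs.~\cite{Pal,JSC}, we regard Eq.~(\ref{stat}) away from the defect as a planar map with a saddle at the origin. We use its exact stable manifold. The standard analytic parametrization of this manifold gives a function $U(x)=\Phi(\lambda^{-x})$, with $\Phi$ entire and $\Phi(0)=0<\Phi'(0)$, such that
\begin{equation}\label{U}
U(x+1)+U(x-1)=\omega U(x)-U(x)^3,\qquad x\in\mathbb R .
\end{equation}
Every soliton has the form $\phi_n=U(\xi+n)$ for $n\ge0$ and $\phi_n=U(\eta-n)$ for $n\le0$, with unique $\xi$ and $\eta$. The conditions at the defect are
\begin{equation}\label{match}
U(\xi)=U(\eta),\qquad \alpha=\frac{a(\xi)+a(\eta)}2,\qquad
a(x)=\frac{U(x-1)-U(x+1)}{U(x)} .
\end{equation}
Even solitons have $\eta=\xi$ and $\alpha=a(\xi)$.

The function $U$ has a critical point. Otherwise it would be positive and decreasing, with $U^2<\omega$ by Eq.~(\ref{U}), and its limit at $-\infty$ would be $\sqrt{\omega-2}$. Then $U(n)$ would be a bounded, strictly convex sequence on $\mathbb Z$, which is impossible. We translate $x$ so that \emph{the largest critical point is $x=0$}. Thus $U>0>U'$ on $(0,\infty)$. We define
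\begin{equation}\label{ac}
\alpha_c=a(0).
\end{equation}

Let $\xi>-1$. For $n\ge0$ put $\phi_n=U(\xi+n)$ and $y_n=-U'(\xi+n)$. The sequence $y$ solves the linearized recursion and is positive for $n\ge1$. Set $\kappa=y_0/y_1$ and $\gamma_n=y_{n+1}/y_n$. The quadratic form of $L_+$ on the half-lattice $n\ge1$ is then
\begin{equation}\label{tail}
q_\xi(v)\equiv\sum_{n\ge1}\left[(\omega-3\phi_n^2)v_n^2-2v_nv_{n+1}\right]
=\kappa v_1^2+\sum_{n\ge1}\frac{(v_{n+1}-\gamma_nv_n)^2}{\gamma_n}.
\end{equation}
Differentiating $\kappa(\xi)=\omega-3U(\xi+1)^2-1/\kappa(\xi+1)$ and iterating gives
\[
\kappa'(\xi)=6y_1^{-2}\sum_{n\ge1}\phi_ny_n^3>0 .
\]
Since $\kappa(0)=0$, we obtain $U''(0)<0$ and $U'>0$ on $(-1,0)$. We also obtain
\begin{equation}\label{sign}
q_\xi\ \text{is positive definite if }\xi>0,\ \text{has a kernel if }\xi=0,\ \text{and takes negative values if }\xi<0 .
\end{equation}
For $\xi>-1$ this is read off from Eq.~(\ref{tail}). For $\xi=-1$, the null vector of $q_0$ placed on the sites $n\ge2$ makes $q_{-1}$ vanish without lying in its kernel, so $q_{-1}$ takes negative values. For $\xi<-1$ we restrict to sequences that vanish on the first sites.

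For an even soliton and odd $v$ we have $v\perp\phi$ and $\langle L_+v,v\rangle=2q_\xi(v)$. By (U), all even solitons with $\xi<0$ are unstable. The central branch consists of those with $\xi\ge0$.

For any decaying sequence $w$ and $n\ge0$, summation by parts gives
\begin{equation}\label{wr}
y_nw_{n+1}-y_{n+1}w_n=\sum_{k>n}y_k(L_+w)_k .
\end{equation}
With $w=\phi$ this becomes
\begin{equation}\label{wr1}
y_{n+1}\phi_n-y_n\phi_{n+1}=2\sum_{k>n}\phi_k^3y_k>0 .
\end{equation}
Hence $U(x+1)/U(x)$ has negative derivative for $x\ge0$. Since $a=\omega-U^2-2U(x+1)/U(x)$, we have $a'>0$ on $[0,\infty)$, and $a$ maps this interval onto $[\alpha_c,\alpha_0)$.

Near a point $\xi=\eta>0$, Eq.~(\ref{match}) forces $\xi=\eta$, so there is no bifurcation. At $\xi=\eta=0$ the maximum of $U$ is nondegenerate. The set $U(\xi)=U(\eta)$ therefore consists locally of the diagonal and one analytic curve, transverse to it and invariant under $\xi\leftrightarrow\eta$. This is the pitchfork.

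The sign of $\alpha_c$ is more delicate, because the pinning is exponentially weak as $\omega\to2$ \cite{JW}. In Appendix A we prove the following for $\alpha=0$ and every $\omega>2$.
\begin{itemize}
\item[(F1)] There is an even soliton for which $L_+$ is positive definite on odd sequences.
\item[(F2)] There is a soliton symmetric about $1/2$, and nonincreasing in $|n-1/2|$, for which $\langle L_+v,v\rangle<0$ for some $v$ odd about $1/2$.
\end{itemize}
By Eq.~(\ref{sign}), the on-site soliton in (F1) has a parameter $\xi_s>0$. Therefore $\alpha_c=a(0)<a(\xi_s)=0$.

For the lower bound, and for later use, we introduce for $\xi\ge0$ and $n\ge0$
\[
u_n=\phi_n^2,\quad p_n=\phi_n\phi_{n+1},\quad \rho_n=\frac{\phi_{n+1}}{\phi_n},\quad r_n=\frac{U(\xi+n-1)}{\phi_n},\quad d_n=\rho_n-\rho_{n+1}.
\]
Here $r_n+\rho_n=\omega-u_n$, $r_0=\rho_0+\alpha$, and $r_n=1/\rho_{n-1}$ for $n\ge1$. The ratios $\rho_n<1$ decrease strictly to $1/\lambda$. The sequence $D_n=(r_n-\rho_n)\phi_n$ is positive for $n\ge1$, and by Eq.~(\ref{U}) it satisfies there
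\begin{equation}\label{LD}
(L_+D)_n=u_n(h_n-3)D_n,\qquad h_n=r_n^2+r_n\rho_n+\rho_n^2 .
\end{equation}
For $n\ge1$ we have $0<r_n-\rho_n<\alpha_0$ and $r_n+\rho_n<\omega$, so $h_n-3<\alpha_0^2$. Now take $\xi=0$, where $y_0=0$ and $D_0=\alpha_c\phi_0$. Equations (\ref{wr}) and (\ref{wr1}) give
\[
-\alpha_c\phi_0y_1=\sum_{k\ge1}\phi_k^3y_k(h_k-3)(r_k-\rho_k)<\tfrac12\alpha_0^3\phi_0y_1 .
\]
This completes the proof of (a).

\section{Stability of the mode centered at the impurity}

For $\xi>0$, odd perturbations are controlled by Eq.~(\ref{sign}). It remains to examine even $v\perp\phi$. We need two relations between the ratios, both valid for all $\xi\ge0$. Subtracting the equations $r_n+\rho_n=\omega-u_n$ at consecutive sites gives the first,
\begin{equation}\label{I1}
1/\rho_n-r_n=d_n+p_n(1/\rho_n-\rho_n).
\end{equation}
The second is modeled on the first integral of the Ablowitz--Ladik lattice. Let
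\[
E_n=\omega p_n-u_n-u_{n+1}=p_n(u_{n+1}-d_n).
\]
Equation (\ref{stat}) gives $E_{k-1}-E_k=(p_{k-1}^2-p_k^2)/(\omega-u_k)$. Summing over $k>n$ we find $0<E_n\le p_n^2/(\omega-u_{n+1})$. Since $\omega-u_{n+1}=1/\rho_n+\rho_{n+1}$, this means
\begin{equation}\label{I2}
\frac{p_n\rho_n^2\rho_{n+1}}{1+\rho_n\rho_{n+1}}\le d_n<u_{n+1}.
\end{equation}

\noindent\underline{$\alpha\ge0$ (attractive or absent impurity):}
We distinguish broad and narrow solitons by the sign of
\begin{equation}\label{Lam}
\Lambda=4\alpha+(1-\rho_0)(9\rho_0-7).
\end{equation}
Appendix B shows that $L_+$ is positive on even $v\perp\phi$ when $\Lambda\ge0$, and Appendix C shows this when $\Lambda<0$. Thus (S) applies throughout. The local continuation in $\omega$ stays even and positive, and $L_+$ stays positive on odd sequences. It is therefore the central soliton, and $P$ increases strictly on the whole interval $\omega>\sqrt{4+\alpha^2}$.

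We next identify the ground states. For $\alpha=0$, a minimizer of $H$ exists at every $P>0$ \cite{W99}. For $\alpha>0$ (see also Ref.~\cite{Hennig}) the infimum $H_*$ is strictly lower, so a minimizing sequence has a nonzero weak limit. Suppose this limit has power $P'<P$. Rescaling to power $P$ shows that its energy exceeds $H_*P'/P$, and that the energy of the remainder is at least $H_*(1-P'/P)+o(1)$. The two energies add up to $H_*+o(1)$, a contradiction. Hence a minimizer exists.

Comparison with $|\phi|$ shows that a minimizer is a soliton, up to a phase. To see that it is even we use the Fourier argument of Bugiera, Lenzmann and Sok \cite{BLS}. Replacing the transform $\hat\phi(k)$ by $|\hat\phi(k)|$ preserves $P$ and $\langle T\phi,\phi\rangle$. By the triangle inequality it does not decrease $|\phi_0|$ or $\sum|\phi_n|^4$.

If $\alpha>0$, equality for $|\phi_0|$ forces $\hat\phi\ge0$, so $\phi$ is even. If $\alpha=0$, put $s=\hat\phi/|\hat\phi|$, which is defined almost everywhere because $\hat\phi$ is analytic. Equality for $\sum|\phi_n|^4$ forces $s(k)s(k')$ to depend only on $k+k'$. Then $s$ has a single nonzero Fourier coefficient, and a translate of $\phi$ is even.

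Finally, a minimizer has $L_+\ge0$ on $\phi^\perp$, so $\xi\ge0$ by Eq.~(\ref{sign}). Every minimizer is thus a central soliton. Together with the monotonicity of $P$, this proves (b).

\medskip
\noindent\underline{$\alpha<0$ and $\omega$ close to $2$:}
Let $\varepsilon=\omega-2\le1/12$, so that all $\rho_n>3/4$. The argument of Appendix B then applies to either sign of $\alpha$, and we need only check that $\Lambda\ge0$. We have $u_0=\omega-\alpha-2\rho_0>\varepsilon$, so $d_0>\varepsilon/7$ by Eq.~(\ref{I2}). Equation (\ref{I1}) gives $\alpha+d_0<1/\rho_0-\rho_0<3(1-\rho_0)$. By Eq.~(\ref{bounds}), $|\alpha|=O(\varepsilon^{3/2})$. Thus $1-\rho_0>\varepsilon/22$ for small $\varepsilon$, while $9\rho_0-7\to2$. Hence $\Lambda>0$ on all of $(\alpha_c,0)$.

\medskip
\noindent\underline{$\alpha<0$ and $\omega$ large:}
The following estimates are uniform in $\xi\ge0$. Since $\omega-3u_1=\kappa+\gamma_1>0$, we have $u_n<\omega/3$ for $n\ge1$, and so $1/\omega<\rho_n=O(1/\omega)$ for $n\ge0$. Appendix C reduces the even problem exactly to the sign of the determinant $\Delta$ in Eq.~(\ref{det}). For the quantities defined there, Eqs.~(\ref{beta}) and (\ref{Om}) give
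\[
\gamma_1=O(\omega^{-1}),\qquad \beta_1=\phi_1[1+O(\omega^{-2})],\qquad \Omega=O(\omega^{-4}p_0)=O(\omega^{-2}).
\]
It follows that
\[
\kappa=\omega-3u_1+O(\omega^{-1}),\qquad \Delta/u_0=\tfrac14(\omega-7u_1)+O(\omega^{-1}).
\]
As $\alpha$ decreases, $u_1$ increases. Stability is lost at $u_1=\omega/7+O(\omega^{-1})$, whereas the pitchfork occurs at $u_1=\omega/3+O(\omega^{-1})$. Inserting these values into
\[
\alpha=\omega-2\rho_0-u_1(\omega-u_1-\rho_1)^2
\]
gives the two thresholds in (d). Their ratio tends to $243/343$, and the perturbation that grows between them is even.

\section{Modes in the neighborhood of the impurity}

We first locate the inter-site soliton. The function $U(x-1)-U(x)$ is strictly increasing on $[0,1]$, with a zero $\xi_i\in(0,1)$, and it is positive for $x\ge1$. Any single-humped soliton symmetric about $1/2$ has $\phi_1=U(x_1)$, where $U(x_1-1)=U(x_1)$. We claim that $x_1>0$, so that $x_1=\xi_i$.

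Otherwise some $x\in(-1,0]$ satisfies $U(x-1)\ge U(x)\ge U(x+1)$. Here $x\ne0$, because $U(-1)<U(0)$. The second inequality gives $x\ge\xi_i-1$, so $U(x)=U(x')$ for some $x'\in(0,\xi_i]$. Since $U(x+1)>U(1)>U(x'+1)$, Eq.~(\ref{U}) yields
\[
U(x-1)<U(x'-1)\le U(x')=U(x),
\]
a contradiction.

The inter-site soliton is therefore unique, and it is unstable by (F2) and (U). On sequences odd about $1/2$ its form is $2[q_{\xi_i-1}(v)+v_1^2]$. Thus (F2) and Eq.~(\ref{tail}) give $\kappa(\xi_i-1)<-1$, and hence
\begin{equation}\label{inter}
U'(\xi_i-1)^2>U'(\xi_i)^2 .
\end{equation}
Also $a(\xi_i)>0$, so $0<\xi_s<\xi_i<1$.

Let $(\xi_*,0)$ be the maximal interval on which $0<U<U(0)$. For $\xi$ in this interval there is a unique $\eta>0$ with $U(\eta)=U(\xi)$. This defines an analytic arc of solitons, starting at the pitchfork, along which
\[
\alpha(\xi)=\frac{U(\xi-1)-U(\eta+1)}{U(\xi)} .
\]
The arc contains the inter-site soliton centered at $k-1/2$ when $\xi=\xi_i-k$, and the on-site soliton centered at $k$ when $\xi=\xi_s-k$, provided these values exceed $\xi_*$. This is always so for $k=1$, because $U$ increases on $[-1,0]$ and $U(\xi_s-1)=U(\xi_s+1)>0$.

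At a zero of $\alpha(\xi)$,
\[
\alpha'(\xi)=\frac{W}{U(\xi)U'(\eta)},\qquad W=U'(\xi-1)U'(\eta)-U'(\xi)U'(\eta+1).
\]
Here $W$ is a Wronskian of the homogeneous linearized recursion, so it is unchanged by $(\xi,\eta)\to(\xi+1,\eta-1)$. For on-site solitons, $W=U'(\xi_s)U(\xi_s)a'(\xi_s)<0$. For inter-site solitons, $W>0$ by Eq.~(\ref{inter}). The crossings are thus transversal and alternate in direction. Consequently $\alpha$ has a positive maximum between the modes at $k-1/2$ and $k$, and a negative minimum between those at $k$ and $k+1/2$.

Lastly, $W\neq0$ says that the on-site soliton is a transversal homoclinic orbit. By the inclination lemma \cite{PdM}, the curve parametrized by $U$ accumulates on the local stable manifold on both sides of the origin. So $U$ changes sign and $\xi_*$ is finite. This proves (c).

\section{Conclusions}

We have shown that, at any coupling, the mode centered at an attractive or vanishing impurity is orbitally stable and is the unique ground state. The inter-site mode of the homogeneous lattice is always unstable. The pitchfork and the cascade observed in Ref.~\cite{Pal} exist for all $\omega>2C$, including the range $\omega<5C/2$. In strongly discrete lattices, an even instability precedes the pitchfork.

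Some questions remain open. At intermediate frequencies, stability for $\alpha_c<\alpha<0$ is reduced to the sign of $\Delta$, but we have not determined where the two mechanisms exchange roles. We have not shown that the turning point between consecutive crossings is unique or quadratic. The formation and scattering problems of Ref.~\cite{Pal} are not treated here.

\appendix

\section{Fourier transform of the fundamental modes}

Here we prove (F1) and (F2). The construction uses Herrmann's method of invariant cones \cite{Herr}, with an added condition in Fourier space. Positivity of Fourier transforms was used by Albert \cite{Alb} in the stability theory of continuous solitary waves. On the lattice, the decisive step is Eq.~(\ref{key}).

Let $\alpha=0$. We label the sites by $x\in\mathbb Z$ and set $\nu=1$ in the on-site case, and by $x\in\mathbb Z+\frac12$ with $\nu=-1$ in the inter-site case. The transform $f(k)=\sum_x\phi_xe^{-ikx}$ satisfies $f(k+2\pi)=\nu f(k)$. Let $\mathcal K$ be the set of even $\phi\in\ell^2$ such that $\phi$ is nonnegative and nonincreasing in $|x|$, and $f$ is nonnegative and nonincreasing on $(0,\pi)$. This is a closed convex cone. It contains the indicator of $\{0\}$ or of $\{\pm\frac12\}$, respectively.

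The map $\phi\mapsto(\omega-T)^{-1}\phi^3$ preserves $\mathcal K$. To see this, recall that convolutions of symmetric nonincreasing functions on a line, a lattice or a circle are symmetric nonincreasing. (By superposition it suffices to check indicators of intervals; on a circle, constants may be added freely.) The conditions in $x$ are preserved because the kernel of $(\omega-T)^{-1}$ is a positive multiple of $\lambda^{-|n|}$.

For the conditions in $k$, note that $f$ is symmetric nonincreasing on the circle of length $2\pi$ if $\nu=1$, and of length $4\pi$ if $\nu=-1$. The same then holds for the transform of $\phi^3$. This transform is nonnegative on $(0,\pi)$: that is clear for $\nu=1$, and for $\nu=-1$ it vanishes at $\pi$. Division by $m(k)=\omega-2\cos k$ preserves both properties.

We maximize $\sum\phi_x^4$ over $\phi\in\mathcal K$ with $\|\phi\|_*^2\equiv\langle(\omega-T)\phi,\phi\rangle\le1$. On this set $\phi_x^2\le\mathrm{const}/(1+|x|)$, so the set is compact in $\ell^4$ and a maximizer $\phi$ exists. Put $w=(\omega-T)^{-1}\phi^3$. By convexity,
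\[
\sum_x(w_x/\|w\|_*)^4\ge\sum_x\phi_x^4+4\left(\|w\|_*-\langle w,\phi\rangle_*\right).
\]
Maximality and the Cauchy--Schwarz inequality force $w$ to be proportional to $\phi$. After rescaling we have a soliton $\phi\in\mathcal K$. Its transform is analytic, hence strictly positive on $(-\pi,\pi)$.

Let $f_0$ equal $f$ on $(-\pi,\pi)$ and zero elsewhere, and let $F=(2\pi)^{-2}f_0*f_0*f_0$ on $\mathbb R$. The function $F$ is even, continuous, nonincreasing in $|k|$, and positive exactly on $(-3\pi,3\pi)$. With $F_\pm=F(2\pi\pm k)$, Eq.~(\ref{stat}) reads
\[
mf=F+\nu(F_-+F_+),\qquad 0<k<\pi .
\]
Extend $\phi$ to real $x$ by $\phi(x)=\pi^{-1}\int_0^\pi f\cos kx\,dk$, and let $\chi_x=-\phi'(x)$ on the lattice. This is an odd sequence with sine transform $\tilde\chi=kf(k)>0$. Differentiating $(\omega-T)\phi(x)-\phi(x)^3$ gives
\[
(L_+\chi)_x=\frac1\pi\int_0^\pi k\,mf\sin kx\,dk-\frac1\pi\int_0^{3\pi}kF\sin kx\,dk .
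\]
On the lattice, $\sin(2\pi\pm k)x=\pm\nu\sin kx$. Folding the second integral onto $(0,\pi)$ therefore yields
\begin{equation}\label{key}
(L_+\chi)_x=\frac\nu\pi\int_0^\pi J(k)\sin kx\,dk,\qquad J=2\pi(F_--F_+)\ge0 .
\end{equation}
Moreover, $J>0$ near $k=\pi$. For $\nu=-1$ we get $\langle L_+\chi,\chi\rangle=-\pi^{-1}\int_0^\pi J\tilde\chi\,dk<0$, which is (F2).

For $\nu=1$, let $G$ be the transform of $\phi^2$, which is symmetric nonincreasing on the circle. On sine transforms of odd sequences, $L_+$ acts as $m-\mathcal N$, where $\mathcal N$ has the symmetric kernel
\[
\frac3{2\pi}\left[G(k-k')-G(k+k')\right]\ge0,\qquad k,k'\in(0,\pi).
\]
Equation (\ref{key}) says that $(m-\mathcal N)\tilde\chi=J$. Using
$2\tilde v(k)\tilde v(k')\le\tilde v(k)^2\tilde\chi(k')/\tilde\chi(k)+\tilde v(k')^2\tilde\chi(k)/\tilde\chi(k')$,
we obtain for odd $v$
\[
\langle L_+v,v\rangle\ge\frac1\pi\int_0^\pi\frac{J}{\tilde\chi}\,\tilde v^2\,dk\ge0 .
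\]
If the left side vanishes, then $L_+v=0$, so $v$ decays exponentially and $\tilde v$ is analytic. Since $\tilde v$ also vanishes near $\pi$, we get $v=0$. This is (F1).

\section{Broad solitons}

Assume $\alpha\ge0$ and $\Lambda\ge0$. The idea is to work with the change of the power lying to the right of each site. In the continuum, such mass coordinates underlie displacement convexity \cite{McC}.

For even $v\perp\phi$, write $v_n=\phi_ng_n$ and $m_n=\sum_{k>n}u_kg_k$. Then $u_ng_n=m_{n-1}-m_n$ for $n\ge1$, and $u_0g_0=-2m_0$. Since $L_-\phi=0$,
\[
\tfrac12\langle L_+v,v\rangle=\sum_{n\ge0}p_n(g_{n+1}-g_n)^2-4m_0^2-2\sum_{n\ge1}(m_{n-1}-m_n)^2 .
\]
We apply
\[
(g_{n+1}-g_n)^2\ge2c_nm_n(g_{n+1}-g_n)-c_n^2m_n^2,\qquad c_n=4-3\rho_n .
\]
We then sum by parts and use $2(x-y)(Ax-By)=(A+B)(x-y)^2+(A-B)(x^2-y^2)$, with $x=m_{n-1}$, $y=m_n$, $A=c_{n-1}r_n=4r_n-3$ and $B=c_n\rho_n$. All sums converge, because $m_n/\phi_n$ is square summable. The result is
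\begin{equation}\label{B1}
\tfrac12\langle L_+v,v\rangle\ge\Lambda m_0^2+\sum_{n\ge1}b_n(m_{n-1}-m_n)^2+\sum_{n\ge0}K_nm_n^2 ,
\end{equation}
where
\[
b_n=4(r_n-1)+(1-\rho_n)(3\rho_n-1),\qquad K_n=B_{n+1}-B_n-c_n^2p_n,\qquad B_n=4r_n-3-c_n\rho_n ,
\]
and we have used $B_0+4c_0\rho_0-4=\Lambda$. It suffices to show that $b_n\ge0$ and $K_n>0$.

Since $r_n\ge\rho_n$ for all $n\ge0$, Eq.~(\ref{I1}) gives
\begin{equation}\label{B2}
0<p_n\le1-\frac{\rho_nd_n}{1-\rho_n^2}.
\end{equation}
If $r_n\ge5/4$, then $b_n\ge0$. Otherwise $\rho_{n-1}>4/5$, and Eq.~(\ref{B2}) gives $d_{n-1}<9/20$. Then $\rho_n>1/3$, and again $b_n\ge0$.

For $K_n$ we drop the index. By Eq.~(\ref{I1}),
\[
K=d(8-6\rho+3d)-pN,\qquad N=(4-3\rho)^2-4\left(\frac1\rho-\rho\right)=\rho-\frac{(1-\rho)(2-3\rho)^2}\rho .
\]

\noindent\underline{$d\ge\rho/4$:}
Using $N\le\rho$ and Eq.~(\ref{B2}),
\[
K\ge\frac{\rho(32-21\rho)}{16}-\frac{\rho(4-5\rho^2)}{4(1-\rho^2)}
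=\frac{\rho\,[21\rho(1-\rho)^2+30\rho^2-42\rho+16]}{16(1-\rho^2)}>0,
\]
since $30\rho^2-42\rho+16$ has negative discriminant.

\medskip
\noindent\underline{$d\le\rho/4$:}
We may assume $N>0$. By Eq.~(\ref{I2}), it is enough to prove that
\[
Y(d)=\rho^3(\rho-d)(8-6\rho+3d)-\rho N(1+\rho^2-\rho d)
\]
is positive. This function is concave in $d$, so we check the endpoints:
\begin{align*}
Y(0)&=(1-\rho)\left[(2-3\rho)^2+\rho^2(15\rho^2-13\rho+3)\right],\\
16\,Y(\rho/4)&=4(4+3\rho^2)(1-\rho)(2-3\rho)^2+\rho^2(84\rho^2-63\rho^3-16).
\end{align*}
The first is positive because $13^2<180$. For $\rho\in[3/5,1]$, the polynomial $84\rho^2-63\rho^3-16$ is concave and positive at both ends, so the second is positive. For $\rho\le3/5$ we have $4(4+3\rho^2)(1-\rho)\ge22\rho^2$ and $63\rho^3\le38\rho^2$. Hence
\[
16\,Y(\rho/4)\ge\rho^2(244\rho^2-264\rho+72)>0 ,
\]
the discriminant being $69696-70272<0$.

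Thus $K_n>0$, and the right side of Eq.~(\ref{B1}) is positive unless $v=0$. The sign of $\alpha$ entered only through Eq.~(\ref{B2}). That bound is not needed when all $\rho_n>3/4$, since then $b_n\ge0$ and $d_n<\rho_n/4$ automatically.

\section{Narrow solitons}

We begin with an exact reduction, valid for all $\xi\ge0$. For $n\ge1$ let
\[
\beta_n=\frac1{y_n}\sum_{k\ge n}\phi_ky_k,\qquad \Omega_n=\sum_{k\ge n}\gamma_k\beta_{k+1}^2,\qquad \Omega=\Omega_1 ,
\]
so that $\beta_n=\phi_n+\gamma_n\beta_{n+1}$. For even $v$,
\[
\tfrac12\langle L_+v,v\rangle=(\rho_0-u_0)v_0^2-2v_0v_1+q_\xi(v),
\]
and the constraint $v\perp\phi$ reads
\[
X+\sum_{n\ge1}\beta_{n+1}(v_{n+1}-\gamma_nv_n)=0,\qquad X=\tfrac12\phi_0v_0+\beta_1v_1 .
\]
By Eq.~(\ref{tail}) and the Cauchy--Schwarz inequality, the constrained minimum at fixed $(v_0,v_1)$ is attained at a unique $v$ and equals
\begin{equation}\label{Q}
Q=(\rho_0-u_0)v_0^2-2v_0v_1+\kappa v_1^2+X^2/\Omega .
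\end{equation}
The coefficient of $v_1^2$ is positive, and $\Omega$ times the determinant of $Q$ is
\begin{equation}\label{det}
\Delta=(\rho_0-u_0)(\beta_1^2+\kappa\Omega)+\phi_0\beta_1-\Omega+\tfrac14\kappa u_0 .
\end{equation}
Thus (S) applies if $\xi>0$ and $\Delta>0$, and (U) applies if $\Delta<0$.

\medskip
\noindent\underline{Tail estimates for $\rho_0\le7/9$:}
These hold for either sign of $\alpha$. Equation (\ref{I1}) and the upper bound in Eq.~(\ref{I2}) give $d_n\le\rho_n(1-r_n\rho_n)$. In other words, $\rho_{n+1}/\rho_n$ is nondecreasing in $n$. For $n\ge2$, put $s=\rho_{n-2}^2\le49/81$ and $x=\rho_{n-1}/\rho_{n-2}<1$. Then
\[
h_n\ge\frac1{sx^2}+x+sx^4\ge x\left(\frac1s+1+s\right)+3(1-x)\left(\frac1s-s\right)\ge3 ,
\]
where the middle step bounds a convex function of $x$ by its tangent at $x=1$.

By Eqs.~(\ref{wr}) and (\ref{LD}), $y_n/D_n$ is therefore nonincreasing for $n\ge1$. Since $\phi_kD_k=p_{k-1}-p_k$, we obtain
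\begin{equation}\label{beta}
\gamma_n\le\frac{D_{n+1}}{D_n},\qquad \phi_n<\beta_n\le\frac{p_{n-1}}{D_n}=\frac{\phi_n}{1-\rho_{n-1}\rho_n}.
\end{equation}
In particular, $\gamma_n\beta_{n+1}/\beta_n=1-\phi_n/\beta_n\le\rho_{n-1}\rho_n$. Also $\gamma_n>\rho_n$ by Eq.~(\ref{wr1}). The quantity $S_n=\Omega_n/\beta_n$ tends to zero and satisfies
\[
S_n=\frac{\gamma_n\beta_{n+1}}{\beta_n}\left(\beta_{n+1}+\frac{S_{n+1}}{\gamma_n}\right),
\qquad\text{so}\qquad
\phi_{n-1}S_n\le\frac{u_{n+1}}{1-\rho_1^2}+\phi_nS_{n+1}.
\]
Summing, and using $\sum_{n\ge2}u_n\le u_2/(1-\rho_1^2)$, we arrive at
\begin{equation}\label{Om}
\Omega\le\theta\,\phi_0\beta_1,\qquad \theta=\frac{\rho_0^2\rho_1^2}{(1-\rho_1^2)^2}.
\end{equation}

\noindent\underline{Positivity for $\alpha\ge0$ and $\Lambda<0$:}
In this case $\rho_0<7/9$. Put $R=\rho_0^2$, $\tau=\rho_1/\rho_0$, $z=1-\tau$ and $p=p_0$. At $n=0$, Eqs.~(\ref{I1}) and (\ref{I2}) become
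\begin{equation}\label{C1}
1-p=\frac{Rz+\rho_0\alpha}{1-R},\qquad p\le z+\frac z{R\tau}.
\end{equation}
We claim that
\begin{equation}\label{C2}
1-p\ge R^2\tau,\qquad z\ge R/3 .
\end{equation}
Since $(1-R)(1+R\tau)\le1-R^2\tau$, Eq.~(\ref{C1}) gives $1-p\ge pR^2\tau/(1-R^2\tau)$, which is the first claim.

For the second, suppose $z<R/3$. Adding the two relations in Eq.~(\ref{C1}) and using $\Lambda<0$ gives
\[
1<\left[\frac1{3-R}+\frac R{3(1-R)}\right]+\frac{\rho_0(7-9\rho_0)}{4(1+\rho_0)} .
\]
The bracket increases with $R$. For $R\le1/2$ it is at most $11/15$, and the last term is at most $1/4$ because $(3\rho_0-1)^2\ge0$. For $1/2\le R\le49/81$ the bracket is at most $81/194+49/96<0.93$, and the last term is at most $\frac7{64}(7-9/\sqrt2)<0.07$. In both cases the sum is less than $1$, which proves Eq.~(\ref{C2}).

From $\tau\le1-R/3$ we get $\tau^{-2}-R\ge1-R(1-R)/3\ge11/12$. Hence
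\[
\zeta\equiv\frac{R\tau^2}{1-R\tau^2}\le\frac{12}{11}R<\frac23,\qquad \theta=R\zeta(1+\zeta)<1,\qquad \theta(1-R\tau)\le R\zeta\le\frac{12}{11}R^2 .
\]
We now insert $X^2/\Omega\ge2Xv_0/\beta_1-\Omega v_0^2/\beta_1^2$ into Eq.~(\ref{Q}). The mixed term cancels, and by Eq.~(\ref{Om})
\[
Q\ge\mu v_0^2+\kappa v_1^2,\qquad \mu=\rho_0-u_0+(1-\theta)\phi_0/\beta_1 .
\]
Equation (\ref{beta}) gives $\phi_0/\beta_1\ge(1-R\tau)/\rho_0$. Together with Eq.~(\ref{C2}), this yields
\[
\rho_0\mu\ge Rz+(1-p)-\theta(1-R\tau)\ge R^2\left[1+\frac{1-R}3-\frac{12}{11}\right]>0,
\]
since $(1-R)/3\ge32/243>1/11$. Finally, $\kappa>0$ because $\alpha\ge0>\alpha_c$. Thus $Q$ is positive definite, as required.

\end{document}
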